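\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathbb L}

\begin{document}
\title[Nef diagonals and the Albanese map]{Nef diagonals, the Albanese map and rational cohomology tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a projective manifold $X$ whose diagonal is a nef cycle has surjective and equidimensional Albanese map. Thus $b_1(X)\leq 2\dim X$, and equality holds exactly for rational cohomology tori. Moreover, the Euler number of $X$ vanishes if $b_1(X)>0$, and surfaces with nef diagonal have bounded Betti numbers. This answers a question of Lehmann and Ottem on the existence of topological restrictions.
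\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be an $n$-dimensional complex projective manifold and $\Delta\subset X\times X$ its diagonal. One says that $X$ has \emph{nef diagonal} if $\Delta\cdot Z\geq0$ for all $n$-dimensional subvarieties $Z\subset X\times X$. In other words, every effective self-correspondence of $X$ has nonnegative Lefschetz number.

The standard examples are the manifolds with nef tangent bundle. Their topology is very restricted: by Campana--Peternell (\cite{CP}) and Demailly--Peternell--Schneider (\cite{DPS}), the Albanese map is a surjective submersion. The class of manifolds with nef diagonal is larger. It contains the fake projective spaces, whose canonical bundle is ample, so the methods of these papers do not apply to it.

The systematic study of this class is due to Lehmann and Ottem (\cite{LO}). They showed that on such a manifold all effective cycles are nef, and that there is no morphism onto a curve of genus at least two (\cite[\S4]{LO}). They also determined the surfaces of Kodaira dimension at most one with nef diagonal, apart from the properly elliptic surfaces without a section (\cite[Thm 1.6]{LO}). Suzuki and Watanabe (\cite{SW}) later treated complete intersections, del Pezzo varieties and spherical varieties.

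Taking $Z=\Delta$ shows that the Euler number $c_n(X)$ is nonnegative. The following two questions are paraphrased from the list of problems in \cite{LO}.

\begin{question}\label{Q1}
Does a nef diagonal restrict the topology of $X$ in any way other than by $c_n(X)\geq0$?
\end{question}

\begin{question}\label{Q2}
Is $\chi(\OO_X)\geq0$ for every threefold $X$ with nef diagonal?
\end{question}

\begin{definition}[\cite{DJL}]
A projective manifold $X$ is a \emph{rational cohomology torus} if the cup product $\bigwedge^{*}H^1(X;\Q)\to H^{*}(X;\Q)$ is an isomorphism.
\end{definition}

Our main result answers Question \ref{Q1} affirmatively, with a sharp bound in each dimension. We write $q=\frac12b_1(X)$ for the irregularity.

\begin{theorem}\label{main}
Let $X$ be an $n$-dimensional projective manifold with nef diagonal, $\alpha:X\to A$ its Albanese map, and $X\to Y\to A$ the Stein factorization of $\alpha$.
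\begin{enumerate}
\item The map $\alpha$ is surjective, all its fibers have dimension $n-q$, and the pull-back $H^{*}(A;\Q)\to H^{*}(Y;\Q)$ is an isomorphism.
\item We have $b_1(X)\leq2n$, with equality if and only if $X$ is a rational cohomology torus.
\item If $b_1(X)>0$, then $c_n(X)=0$.
\end{enumerate}
Conversely, every rational cohomology torus has nef diagonal.
\end{theorem}

\begin{remark}
The products $A\times\PP^{n-q}$ realize all values $0\leq q\leq n$. In contrast with \cite{CP} and \cite{DPS}, $\alpha$ need not be a submersion. Let $C\to E'$ be a ramified double cover of an elliptic curve, and let $\mathbb Z/2$ act on $C$ by the covering involution and on an elliptic curve $E$ by a nonzero translation. Then $(E\times C)/(\mathbb Z/2)$ is a rational cohomology torus with ramified Albanese map.
\end{remark}

When the fibers of $\alpha$ are small, the vanishing of the Euler number extends to the whole $\chi_y$-genus.

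\begin{theorem}\label{chiy}
Let $X$ be an $n$-dimensional projective manifold with nef diagonal and $q>0$. If $q\geq n-1$ or $n=3$, then $\chi(X,\Omega^p_X)=0$ for all $p$. In particular, Question \ref{Q2} has a positive answer for irregular threefolds.
\end{theorem}

We do not settle Question \ref{Q2} for threefolds with $q=0$; see Section \ref{last}. The next result gives a restriction which also applies when $q=0$.

\begin{theorem}\label{bounded}
Fix $n$ and $\eta>0$. The $n$-dimensional projective manifolds with nef diagonal, ample canonical bundle and $c_n(X)\geq\eta K_X^n$ fall into finitely many deformation types.
\end{theorem}

For surfaces we obtain the following, which includes the elliptic surfaces left open in \cite{LO}. By a \emph{negative curve} we mean an irreducible curve of negative self-intersection.

\begin{theorem}\label{surfaces}
Let $S$ be a smooth projective surface and $E$ an elliptic curve.
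\begin{enumerate}
\item If $q>0$, then $S$ has nef diagonal if and only if $S$ contains no negative curve and has the rational cohomology ring of $E\times\PP^1$ or of $E\times E$.
\item If $q=0$ and $S$ has nef diagonal, then $S$ is $\PP^2$, $\PP^1\times\PP^1$, or a surface with ample canonical bundle and $K_S^2<2\cdot10^9$.
\end{enumerate}
In particular, the Betti numbers of surfaces with nef diagonal are bounded.
\end{theorem}

The constant in (2) has not been optimized.

Section \ref{prelim} collects some facts on rational homology manifolds and on perverse sheaves. In Section \ref{key} we show that a nef diagonal has intersection number zero with many cycles, and deduce the vanishing of certain Euler numbers. The four theorems are proved in Section \ref{proofs}. Section \ref{last} describes an obstacle in the remaining case of Question \ref{Q2}.

\section{Preliminaries}\label{prelim}
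For a divisor class $H$ on $X$ we denote by $H_1$ and $H_2$ its two pull-backs to $X\times X$. The topological Euler number of a variety $Y$ is written $e(Y)$. If $V,V'\subset X$ have complementary dimensions, then
\begin{equation}\label{product}
\Delta\cdot(V\times V')=V\cdot V'.
\end{equation}
In particular, a surface with nef diagonal contains no negative curve.

The first lemma is well known.

\begin{lemma}\label{rhm}
Let $g:X\to Y$ be a surjective morphism from an $n$-dimensional projective manifold to a normal projective variety of dimension $k$. If all fibers of $g$ have dimension $n-k$, then $Y$ is a rational homology manifold.
\end{lemma}

\begin{proof}
Let $y\in Y$ and $x\in g^{-1}(y)$. Choose a smooth $k$-dimensional germ $(T,x)\subset X$ which meets $g^{-1}(y)$ only at $x$. After shrinking, $g$ induces a finite map $\pi:T\to U$ to a connected neighborhood of $y$. It is surjective, since $U$ is normal of dimension $k$. Normality also gives a trace map $\pi_*\Q_T\to\Q_U$, which sums over the fibers with multiplicities. So $\Q_U$ is a direct summand of $\pi_*\Q_T$, and $H^i_{\{y\}}(U;\Q)$ injects into $H^i_{\{x\}}(T;\Q)$. Hence this group vanishes for $i\neq2k$. For $i=2k$ it is $\Q$, because $Y$ is locally irreducible.
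\end{proof}

In this situation $\C_Y[k]$ is the intersection complex of $Y$. Thus $\nu_*\C_Y[k]$ is a semisimple perverse sheaf for every finite morphism $\nu$ from $Y$ (\cite{BBD}).

We need two results on abelian varieties. The first is due to Franecki and Kapranov (\cite{FK}). The second goes back to Kr\"amer and Weissauer (\cite{KW}); we use the form given by Schnell (\cite[Thm 7.6]{Sch}).

\begin{theorem}\label{perverse}
Let $P$ be a perverse sheaf with complex coefficients on an abelian variety $A$.
\begin{enumerate}
\item $\chi(A,P)\geq0$.
\item If $P$ is simple and $\chi(A,P)=0$, then $P\cong L\otimes\pi^*Q[d]$. Here $L$ is a local system of rank one, $\pi:A\to B$ is a surjective homomorphism with connected kernel of dimension $d>0$, and $Q$ is a simple perverse sheaf on $B$ with $\chi(B,Q)>0$.
\end{enumerate}
\end{theorem}

If $L$ is nontrivial on $\ker\pi$, then $R\pi_*L=0$. So the projection formula gives
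\begin{equation}\label{twist}
L|_{\ker\pi}\ \text{nontrivial}\quad\Longrightarrow\quad H^*(A,L\otimes\pi^*Q)=0.
\end{equation}

\begin{lemma}\label{gv}
Let $\alpha:X\to A$ be a morphism from a projective manifold to an abelian variety. If all perverse cohomology sheaves of $R\alpha_*\C_X$ have Euler characteristic zero, then $\chi(X,\Omega_X^p)=0$ for all $p$.
\end{lemma}

\begin{proof}
By Theorem \ref{perverse}, each of the finitely many simple constituents of these perverse sheaves has the form $L\otimes\pi^*Q[d]$ with $d>0$. Let $M$ be a general unitary local system of rank one on $A$. Then each $M\otimes L$ is nontrivial on the corresponding $\ker\pi$, so $H^*(X,\alpha^*M)=0$ by \eqref{twist}. By the Hodge decomposition with unitary coefficients, $\Omega^p_X\otimes\alpha^*M$ has no cohomology. By Riemann--Roch, twisting by a flat line bundle does not change the Euler characteristic.
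\end{proof}

\section{A key proposition}\label{key}
Throughout this section $X$ is an $n$-dimensional projective manifold with nef diagonal, and $f:X\to B$ is a nonconstant morphism to an abelian variety. Consider the difference map
$$\delta:X\times X\longrightarrow B,\qquad \delta(x,x')=f(x)-f(x').$$
It was used in \cite[\S3.1]{LO} to show that $\Delta$ is not big. We combine it with a residual cycle argument of the kind found in \cite[Prop.~4.4]{LO}.

\begin{proposition}\label{vanishing}
Let $Z\subset X\times X$ be an $n$-dimensional subvariety with $\delta(Z)\neq\delta(X\times X)$. Then $\Delta\cdot Z=0$.
\end{proposition}

\begin{proof}
Choose an effective divisor $\Theta$ on $B$ which contains $\delta(Z)$ but not $\delta(X\times X)$. Then $W=\delta^*\Theta$ is an effective divisor containing $Z$. Since $\delta$ is constant on $\Delta$, the line bundle $\OO(W)|_\Delta$ is trivial.

Let $M$ be a line bundle on $X\times X$ such that $\mathcal I_Z\otimes M$ is globally generated, and let $D_1,\dots,D_{n-1}$ be the divisors of general sections of $\mathcal I_Z\otimes M$. By induction on $i\leq n-1$, the intersection $W\cap D_1\cap\dots\cap D_i$ has pure dimension $2n-1-i$. Indeed, for $i<n-1$ its components have dimension greater than $n$, so none of them lies in the base locus $Z$. Therefore
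$$W\cdot D_1\cdots D_{n-1}=mZ+R,$$
where $m>0$ and $R$ is an effective $n$-cycle. Intersecting with $\Delta$ gives
$$0=m\,\Delta\cdot Z+\Delta\cdot R.$$
Both terms are nonnegative, hence both vanish.
\end{proof}

\begin{corollary}\label{euler}
Let $X\overset{g}{\to}Y\overset{\nu}{\to}B$ be the Stein factorization of $f$, and $k=\dim Y$. Then all fibers of $f$ have dimension $n-k$, the variety $Y$ is a rational homology manifold, and
$$e(X)=e(Y)=0.$$
\end{corollary}

\begin{proof}
Suppose that a fiber contains a subvariety $V$ of dimension $n-k+1$. Some component $T$ of an intersection of $n-k+1$ general hyperplane sections satisfies $V\cdot T>0$. On the other hand,
$$\dim\delta(V\times T)\leq\dim T=k-1<\dim\delta(X\times X).$$
So $V\cdot T=0$ by \eqref{product} and Proposition \ref{vanishing}, a contradiction. Thus $f$ is equidimensional, and Lemma \ref{rhm} applies to $g$.

Proposition \ref{vanishing} with $Z=\Delta$ gives $e(X)=0$. It remains to treat $Y$. By Poincar\'e duality with rational coefficients, the diagonal $\Delta_Y$ has a class
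$$[\Delta_Y]\in H^{2k}_{\Delta_Y}(Y\times Y;\Q).$$
As for manifolds, the K\"unneth formula shows that its restriction to $\Delta_Y$ is $e(Y)$ times the class of a point. Put $N=X\times_YX$. Since $g$ is equidimensional, $\dim N=2n-k$. The class $\gamma=(g\times g)^*[\Delta_Y]$ lies in
$$H^{2k}_N(X\times X;\Q)\cong H_{4n-2k}(N;\Q),$$
so it is a rational combination of the $(2n-k)$-dimensional components of $N$.

Let $H$ be ample on $X$. Then $\gamma\cdot H_1^{n-k}$ is represented by a rational combination of $n$-dimensional subvarieties of $N\subset\delta^{-1}(0)$. Applying Proposition \ref{vanishing} to each of them, we get
$$0=\Delta\cdot\gamma\cdot H_1^{n-k}=e(Y)\,(H^{n-k}\cdot F),$$
where $F$ is a general fiber of $g$. Hence $e(Y)=0$.
\end{proof}

\section{Proof of main results}\label{proofs}

\subsection*{Proof of Theorem \ref{main}}
We apply Corollary \ref{euler} to all quotients of the Albanese variety. Stein factorizations over such quotients are also the main tool in \cite{DJL}.

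\begin{proof}
We may assume $q>0$. Part (3) and the equidimensionality of $\alpha$ are contained in Corollary \ref{euler}.

Let $k=\dim Y$ and let $\nu:Y\to A$ be the finite map. The sheaf $\alpha_*\C_X=\nu_*\C_Y$ is a direct sum of sheaves $\mathcal F$ such that $\mathcal F[k]$ is simple perverse. Since $e(Y)=0$, Theorem \ref{perverse}(1) shows that $\chi(A,\mathcal F)=0$ for each of them. We claim that
\begin{equation}\label{claim}
H^*(A,\mathcal F)\neq0\quad\Longrightarrow\quad\mathcal F\cong\C_A.
\end{equation}

Write $\mathcal F[k]\cong L\otimes\pi^*Q[d]$ with $\pi:A\to B$ as in Theorem \ref{perverse}(2). By \eqref{twist}, $L$ is trivial on $\ker\pi$, so it descends to $B$. Absorbing it into $Q$ does not change $\chi(B,Q)$, and so we may assume that $L$ is trivial. Then $Q=\mathcal G[k-d]$ for a sheaf $\mathcal G$ with $\mathcal F\cong\pi^*\mathcal G$. If $B=0$, this proves \eqref{claim}.

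Suppose $B\neq0$. Since $\alpha(X)$ generates $A$, the map $f=\pi\circ\alpha$ is nonconstant. Let $X\to Y'\overset{\nu'}{\to}B$ be its Stein factorization and $k'=\dim Y'$. The fibers of $\pi$ are connected, so $\mathcal G\cong\pi_*\mathcal F$ is a direct summand of
$$\pi_*\alpha_*\C_X=f_*\C_X=\nu'_*\C_{Y'}.$$
By Corollary \ref{euler}, $\nu'_*\C_{Y'}[k']$ is perverse and has Euler characteristic zero. Its summand $\mathcal G[k']$ is then perverse too, so $k'=k-d$ and $\mathcal G[k']=Q$. Theorem \ref{perverse}(1) now forces $\chi(B,Q)=0$. This contradicts the choice of $Q$ and proves \eqref{claim}.

As $H^0(Y;\C)=\C$, it follows that
$$\nu_*\C_Y\cong\C_A\oplus\mathcal F',\qquad H^*(A,\mathcal F')=0.$$
In particular $\nu_*\C_Y$ has support $A$, so $\alpha$ is surjective and $k=q$. The composite of the natural map $\C_A\to\nu_*\C_Y$ with the projection onto $\C_A$ is bijective on $H^0$, hence is an isomorphism. Therefore $\nu^*$ is an isomorphism on cohomology, which proves (1).

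Surjectivity gives $q\leq n$. If $q=n$, then $\alpha$ is finite, so $X=Y$ is a rational cohomology torus by (1).

Conversely, let $X$ be any rational cohomology torus. Then $q=n$ and $\alpha^*$ is an isomorphism on rational cohomology. So $\alpha$ has some degree $r>0$, and comparing dual bases gives $(\alpha\times\alpha)^*[\Delta_A]=r[\Delta]$. For any $n$-dimensional subvariety $Z$ we obtain
$$r\,\Delta\cdot Z=\Delta_A\cdot(\alpha\times\alpha)_*Z\geq0,$$
because a general translate of $\Delta_A$ meets the image of $Z$ properly. This proves (2) and the last assertion.
\end{proof}

\subsection*{Proof of Theorem \ref{chiy}}
\begin{proof}
We check the hypothesis of Lemma \ref{gv} for the Albanese map. By the decomposition and relative hard Lefschetz theorems (\cite{BBD}),
$$R\alpha_*\C_X[n]\cong\bigoplus_iP_i[-i],\qquad P_i\cong P_{-i},$$
with semisimple perverse sheaves $P_i$. If $q=n$, then $\alpha$ is finite, only $P_0$ occurs, and $\chi(A,P_0)=\pm e(X)=0$.

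Let $q=n-1$. The fibers of $\alpha$ are curves, so $R^j\alpha_*\C_X=0$ for $j>2$. A simple summand of $P_i$ with support $T$ contributes to $R^{n+i-\dim T}\alpha_*\C_X$. Hence $P_i=0$ for $|i|>1$, and all summands of $P_{\pm1}$ have support $A$. Comparing on a dense open set, we find $P_{\pm1}\cong\nu_*\C_Y[n-1]$. So $\chi(A,P_{\pm1})=0$, and then $e(X)=0$ gives $\chi(A,P_0)=0$.

There remains the case $n=3$, $q=1$. Now $A$ is an elliptic curve and $\alpha$ has connected fibers. They are irreducible. Otherwise a component $D$ would satisfy $D^2\cdot H<0$ for $H$ very ample, by Zariski's lemma, and this contradicts \eqref{product}. The decomposition theorem gives
$$R^i\alpha_*\C_X\cong j_*\LL_i\oplus T_i,$$
where $j$ is the inclusion of the set of regular values, $\LL_i$ is a local system, and $T_i$ has finite support. By duality, $T_i$ and $T_{6-i}$ have the same length. Clearly $T_5=T_6=0$, and $T_4=0$ because the fibers are irreducible. Thus $T_i=0$ for $i\neq3$. Since $e(A)=0$,
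$$\chi(A,j_*\LL_i)=-r_i,\qquad r_i:=\sum_{t\in A}\big(\operatorname{rk}\LL_i-\dim(j_*\LL_i)_t\big)\geq0.$$
We have $r_0=r_4=0$ and $r_3=r_1$. Hence
\begin{equation}\label{count}
0=e(X)=2r_1-r_2-\operatorname{length}T_3.
\end{equation}

We show that $r_1=0$. Let $S\subset X$ be a general hyperplane section and $\beta=\alpha|_S$. Let $C\subset F$ be the generic fibers of $\beta$ and $\alpha$, over the field $\C(A)$. The restriction $\operatorname{Pic}^0(F)\to\operatorname{Pic}^0(C)$ has finite kernel, so by Poincar\'e reducibility it has a left inverse up to isogeny. This inverse is induced by a divisorial correspondence. Thus there is a $\Q$-divisor $\Gamma$ on $C\times F$, defined over $\C(A)$, whose action $H^1(C)\to H^1(F)$ on the cohomology of the geometric fibers is a left inverse of restriction. After subtracting $\Q$-divisors pulled back from $C$ and $F$, we may assume that $\Gamma$ acts as zero on $H^0(C)$ and $H^2(C)$.

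The closure $Z$ of $\Gamma$ is a $3$-cycle with rational coefficients on $S\times_AX\subset X\times X$. It defines a morphism $R\beta_*\C_S\to R\alpha_*\C_X$ (\cite[\S8.6]{CG}). Composing with restriction to $S$, we get an endomorphism $u$ of $R\alpha_*\C_X$ which induces the action of the correspondence $Z$ on $H^*(X;\C)$.

For $i\geq3$, the map $u$ vanishes on $R^i\alpha_*\C_X$, since $R^i\beta_*\C_S=0$. For $i\leq2$ we have $R^i\alpha_*\C_X=j_*\LL_i$, so the action of $u$ is determined at a general point. It is the identity for $i=1$ and zero for $i=0,2$. The Lefschetz trace formula and the Leray spectral sequence give
$$\Delta\cdot Z=-\chi(A,j_*\LL_1)=r_1.$$
Since $Z$ is supported on $\delta^{-1}(0)$, Proposition \ref{vanishing} yields $r_1=0$.

Now \eqref{count} gives $r_2=0$ and $T_3=0$. So every $R^i\alpha_*\C_X$ is a local system on the elliptic curve $A$, and Lemma \ref{gv} applies.
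\end{proof}

\subsection*{Proof of Theorem \ref{bounded}}
We bound the multiplicity of a divisor along $\Delta$ and then count sections, as is customary in diophantine approximation. Write $K=K_X$. There is an integer $a$, depending only on $n$, such that $aK$ is very ample (\cite{Dem}). Set
$$b=2a(n-1)+1,\qquad\varepsilon=2^na^{n-1}\frac{K^n}{c_n(X)}.$$
We shall prove that
\begin{equation}\label{volume}
K^n\leq\big(\varepsilon(2+b\varepsilon)\big)^n.
\end{equation}
Since $\varepsilon\leq2^na^{n-1}/\eta$, this bounds the degree of the embedding by $|aK|$, and the theorem follows.

\begin{proof}[Proof of \eqref{volume}]
Let $D\in|m(K_1+K_2)|$ have multiplicity $\mu>0$ along $\Delta$. The sheaf $\mathcal I_\Delta(aK_1+aK_2)$ is globally generated. Let $D_1,\dots,D_{n-1}$ be the divisors of general sections of it. As in Proposition \ref{vanishing}, $D\cap D_1\cap\dots\cap D_{n-1}$ has pure dimension $n$. The intersection multiplicity along $\Delta$ is at least $\mu$ (\cite[Cor.~12.4]{Fu}). So $D\cdot D_1\cdots D_{n-1}-\mu\Delta$ is effective, and intersecting it with $\Delta$ gives
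$$2m(2a)^{n-1}K^n-\mu\,c_n(X)\geq0.$$
That is, $\mu\leq\varepsilon m$. Filtering $H^0(X\times X,m(K_1+K_2))$ by the order of vanishing along $\Delta$, we obtain
\begin{equation}\label{filter}
h^0(X,mK)^2\leq\sum_{0\leq i\leq\varepsilon m}h^0\big(X,\operatorname{Sym}^i\Omega_X\otimes\OO(2mK)\big).
\end{equation}

The bundle $\Omega_X(2aK)$ is globally generated, and hence so is
$$T_X(bK)=\textstyle\bigwedge^{n-1}\big(\Omega_X(2aK)\big).$$
Choosing $n$ general sections and dualizing gives an injection of sheaves $\Omega_X\to\OO(bK)^{\oplus n}$. So the $i$-th term on the right of \eqref{filter} is at most
$$\binom{i+n-1}{n-1}\,h^0\big(X,(2m+bi)K\big).$$
Divide \eqref{filter} by $m^{2n}$ and let $m\to\infty$. By asymptotic Riemann--Roch,
$$\Big(\frac{K^n}{n!}\Big)^2\leq\frac{\varepsilon^n}{n!}\cdot\frac{(2+b\varepsilon)^nK^n}{n!},$$
which is \eqref{volume}.
\end{proof}

\subsection*{Proof of Theorem \ref{surfaces}}
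\begin{proof}
(1) By Theorem \ref{main}, a surface with nef diagonal has $q\leq2$, and the case $q=2$ is settled there. Suppose $q=1$. If $\Delta$ is nef, then $S$ has no negative curve and $c_2(S)=0$, so $b_2(S)=2$.

Now let $S$ be any surface with $q=1$ and $b_2=2$, and let $F$ be a fiber of $\alpha:S\to A$. Then $H^2(S;\Q)$ is spanned by $F$ and an ample class. So there is a $\Q$-divisor class $G$ with $G^2=0$ and $F\cdot G=1$. By Poincar\'e duality, $H^3(S;\Q)=H^1(S;\Q)\cdot G$. Thus
$$H^*(S;\Q)\cong H^*(A;\Q)\otimes\Q[G]/(G^2)$$
is the cohomology ring of $E\times\PP^1$, and
$$[\Delta]=(\alpha\times\alpha)^*[\Delta_A]\cdot(G_1+G_2).$$
The class $G$ lies on the boundary of the positive cone, so it is nef if $S$ has no negative curve. In that case $[\Delta]$ is a product of two nef divisor classes, and is therefore nef. This proves (1).

(2) Since $S$ has no negative curve, it is minimal. By the classification of surfaces (\cite{BHPV}), $S$ is $\PP^2$, $\PP^1\times\PP^1$, a K3 surface, an elliptic surface over $\PP^1$ with $c_2=12\chi(\OO_S)\geq12$, or a surface with ample canonical bundle. K3 surfaces do not have nef diagonal (\cite[Example 1.11]{LO}).

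In the last case we may take $a=5$ in \eqref{volume}, by Bombieri's theorem. Then $b=11$, and $\varepsilon=20K^2/c_2\leq60$ by the Bogomolov--Miyaoka--Yau inequality. So $K^2\leq(60\cdot662)^2<2\cdot10^9$.

It remains to exclude an elliptic fibration $S\to\PP^1$. Let $F$ be the class of a fiber, $H$ an ample divisor, and $d=H\cdot F$. The fiber product $W=S\times_{\PP^1}S$ is a prime divisor in $S\times S$ of class $F_1+F_2$. Its generic fiber over $\PP^1$ is $C\times C$, where $C$ is a curve of genus one over $\C(\PP^1)$.

Fix a rational number $0<c<d/2$. On $C\times C$ the class $H_1+H_2-c\Delta_C$ has square $2d^2-4cd>0$ and meets $H_1+H_2$ positively. It is therefore ample, as $C\times C$ is geometrically an abelian surface. So for $m$ sufficiently large and divisible, $\OO(mH_1+mH_2)$ has a nonzero section on $C\times C$ vanishing to order at least $cm$ along $\Delta_C$. For $l\gg0$ it extends to a section of $\OO_W(mH_1+mH_2+lF_1)$.

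Let $Z$ be the $2$-cycle of zeros of this section. Then $Z-cm\Delta$ is effective, and so
$$0\leq\Delta\cdot(Z-cm\Delta)=2F\cdot(2mH+lF)-cm\,c_2(S)=m\big(4d-c\,c_2(S)\big).$$
Letting $c\to d/2$ gives $c_2(S)\leq8$, a contradiction.
\end{proof}

\section{The case of regular threefolds}\label{last}
When $q=0$, Proposition \ref{vanishing} gives no information. The following observation shows that Question \ref{Q2} then contains a problem on the existence of threefolds with given Hodge numbers.

\begin{proposition}\label{small}
Let $X$ be a smooth projective threefold with $b_1=0$, $b_2=1$, $h^{2,1}=0$ and $h^{3,0}\leq2$. Then $X$ has nef diagonal.
\end{proposition}

\begin{proof}
Let $Z\subset X\times X$ be a three-dimensional subvariety, and let $f,g:\widetilde Z\to X$ be the two projections from a resolution. For $H$ ample put
$$a_i=(f^*H)^i\cdot(g^*H)^{3-i}/H^3\geq0,\qquad0\leq i\leq3.$$
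On holomorphic $3$-forms consider the positive definite Hermitian form $\langle u,v\rangle=\sqrt{-1}\int u\wedge\bar v$, and let $(\omega_s)$ be an orthonormal basis of $H^{3,0}(X)$. The K\"unneth decomposition of $[\Delta]$ gives
$$\Delta\cdot Z=a_0+a_1+a_2+a_3-2\operatorname{Re}\sum_s\langle f^*\omega_s,g^*\omega_s\rangle.$$
Since $\deg f=a_3$ and $\deg g=a_0$, the Cauchy--Schwarz inequality yields $|\langle f^*\omega_s,g^*\omega_s\rangle|\leq\sqrt{a_0a_3}$. The Khovanskii--Teissier inequalities yield $a_1a_2\geq a_0a_3$. Hence
$$\Delta\cdot Z\geq2\sqrt{a_0a_3}+2\sqrt{a_1a_2}-4\sqrt{a_0a_3}\geq0.$$
\end{proof}

A threefold as in Proposition \ref{small} with $h^{3,0}=2$ has $\chi(\OO_X)=-1$. So a positive answer to Question \ref{Q2} requires a negative answer to the following question, which we leave open.

\begin{question}
Is there a smooth projective threefold with $b_1=0$, $b_2=1$, $h^{2,1}=0$ and $h^{3,0}=2$?
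\end{question}

\end{document}
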